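\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\let\eps\varepsilon
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CW}{{\mathcal W}}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\val}{val}
\newcommand{\TR}{T_{\IR}}
\newcommand{\modi}{\textup{(mod~1)}}
\newcommand{\cover}[1]{\xrightarrow[#1]{}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\slope}[1]{\Rightarrow_{#1}}
\newcommand{\tOmega}{\widetilde\Omega}

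\begin{document}

\title{Rotation set for maps of degree 1 on arbitrary lifted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruette conjectured that the rotation set of a continuous map of degree $1$ on
a lifted graph, for instance on the universal covering of a graph with a
unique loop, is closed. We prove this conjecture. We show that the rotation
set is always a finite union of compact intervals, and that every rational
number in it is the rotation number of a periodic point. The latter property
was open even for sun graphs.

We also determine, for each lifted graph, exactly which subsets of the line are
rotation sets. For a graph with a unique loop and $b$ endpoints, they are the
nonempty finite unions of compact intervals in which every connected component,
except at most one, contains a fraction of denominator at most $b$. Finally, on
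any $\IZ^d$-covering of a finite graph, the rotation set is a finite union of
compact convex sets.
\end{abstract}

\section{Introduction}

Alsed\`a and Ruette \cite{AR} extended the rotation theory of circle maps
\cite{Mis,ALM} to maps of degree $1$ on \emph{lifted graphs}. Such a space $T$
is a real line to which finite graphs are attached periodically, each at a
single point. The main example is the universal covering of a graph with a
unique loop. They proved that the rotation numbers of the points of the line
form a compact interval $\Rot_{\IR}(F)$, all of whose rational points come from
periodic {\modi} points. The other points of $T$ may have other rotation
numbers, and the whole rotation set $\Rot(F)$ can be disconnected
\cite[Example~1.12]{AR}.

Ruette conjectured in \cite{Rsigma,Rsun} that $\Rot(F)$ is always closed, and
she treated two families of graphs. For the graph sigma (a circle with one
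segment attached), $\Rot(F)$ is a finite union of compact intervals and all its
rational points come from periodic {\modi} points \cite{Rsigma}. For sun graphs
(a circle with finitely many disjoint segments attached), and more generally for
sun-like maps, the same holds up to a finite set of exceptional rational numbers
\cite{Rsun}. She conjectured that this exceptional set is empty. For a general
graph with a unique loop, the paper \cite{Rsun} leaves three questions open:
whether $\Rot(F)$ is closed, whether it has finitely many connected components,
and whether its rational points come from periodic {\modi} points.

We prove both conjectures and answer the three questions positively. For
\emph{every} continuous map $F$ of degree $1$ on \emph{every} lifted graph,
$\Rot(F)$ is a finite union of compact intervals, and \emph{every} rational
number in $\Rot(F)$ is the rotation number of a periodic {\modi} point
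(Theorem~\ref{theo:main}). The proof works on any connected $\IZ$-covering of a
finite graph. On a $\IZ^d$-covering, it shows that the rotation set is a finite
union of compact convex sets (Theorem~\ref{theo:convex}), whereas the statement
about all rational points fails for $d=2$ (Example~\ref{ex:Z2}).

We then describe all the rotation sets that occur on a given lifted graph $T$.
Suppose that the finite graph $T/\IZ$ has $b$ endpoints and first Betti number
$\beta$. A subset of $\IR$ is the rotation set of a map of degree $1$ on $T$ if
and only if it is a nonempty finite union of compact intervals and each of its
connected components, except at most one, contains a fraction of denominator at
most $b+2(\beta-1)$ (Theorem~\ref{theo:classification}). For the graph sigma,
the necessity of this condition is contained in \cite{Rsigma}.

The proofs in \cite{Rsigma,Rsun} rely on the linear order of the branches. We
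use instead a dichotomy that makes sense in any graph. If the iterates of an
interval have bounded diameters, the rotation number is constant on it.
Otherwise, all its iterates of high order are too large to fit in an edge, and
this produces coverings as soon as an orbit visits three places of one edge.
Finiteness then follows from the compactness of the space of closed invariant
sets.

Several ingredients come from earlier work. Rotation numbers are obtained by
concatenating loops of coverings, as in \cite{AR,Rsigma,Rsun,Zie}. Blokh
\cite{Blo} studied Birkhoff averages of one-dimensional maps by means of his
spectral decomposition; Proposition~\ref{prop:omega} is close in spirit to his
approximation of invariant measures by periodic ones, although our proof does
not use that decomposition. Lemma~\ref{lem:atkinson} is a form of Atkinson's
recurrence theorem \cite{Atk}, and Lemma~\ref{lem:tents} rests on the classical
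lexicographic description of $\beta$-shifts \cite{Par}.

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:covering} attaches
a convex set of rotation vectors to each interval, and Section~\ref{sec:tame}
studies the dichotomy above. Section~\ref{sec:omega} deals with the rotation
vectors carried by a single $\omega$-limit set. The conjectures are proved in
Section~\ref{sec:main}, and the possible rotation sets are determined in
Section~\ref{sec:classification}.

\section{Definitions and first properties}\label{sec:def}

\subsection{Lifted graphs and $\IZ^d$-graphs}

A \emph{finite graph} is a connected space homeomorphic to a finite simplicial
complex of dimension one. A \emph{loop} is a subset homeomorphic to a circle,
and an \emph{endpoint} of the graph is a point of valence $1$.

\begin{definition}
Let $d\ge1$. A \emph{$\IZ^d$-graph} is a connected space $T$ together with a
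regular covering $\pi\colon T\to G$ of a finite graph, with deck group $\IZ^d$.
The deck transformations are written $x\mapsto x+k$ and called translations.
\end{definition}

We fix a simplicial structure on $G$ and lift it to $T$. An edge is thus a
compact arc, and $\pi$ is injective on each edge of $T$. We denote by $\dist$ the
path metric for which the edges have length $1$. We also fix a continuous map
$r\colon T\to\IR^d$ such that $r(x+k)=r(x)+k$ for all $x$ and $k$. Two such maps
differ by a bounded function, so the rotation vectors defined below do not
depend on this choice.

\begin{definition}
A \emph{lifted graph} is a $\IZ$-graph $T$ containing a copy of $\IR$, on which
the translations act in the usual way, such that the closure of each connected
component of $T\setminus\IR$ is a finite graph meeting $\IR$ at exactly one
point. In this case $S:=\pi(\IR)$ is a loop of $G$, and we take for $r$ the
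retraction onto $\IR$ that is constant on each component of $T\setminus\IR$.
\end{definition}

These are the lifted graphs of \cite{Rsigma,Rsun}, with $G=T/\IZ$. Until
Section~\ref{sec:classification}, $T$ is an arbitrary $\IZ^d$-graph.

The intersection of a connected set with an edge has at most two connected
components. Hence a bounded connected subset of $T$, or a connected subset of
$G$, has a finite boundary. We need two other elementary facts.

\begin{lemma}\label{lem:large}
For every $L\ge0$, each connected subset of $T$ of large enough (possibly
infinite) diameter contains two points $y$ and $y+k$ with $|k|>L$.
\end{lemma}

\begin{proof}
The number of vertices in a connected set tends to infinity with its diameter.
On the other hand, there are finitely many vertices up to translation, and
finitely many $k\in\IZ^d$ with $|k|\le L$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $H\colon T\to T$ be continuous and let $B\subset T$ satisfy
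$H^{-1}(B)\subset B$. If $C$ is a connected component of $B$ such that
$H(C)\subset C$, then $H(\partial C)\subset\partial C$.
\end{lemma}

\begin{proof}
Let $y\in\partial C$. Then $H(y)\in\overline C$. If $H(y)$ were interior to $C$,
some connected neighbourhood $U$ of $y$ would satisfy $H(U)\subset C$, hence
$U\subset B$. Since $U$ meets $C$, we would get $U\subset C$, which is
impossible.
\end{proof}

\subsection{Maps of degree 1 and rotation vectors}

\begin{definition}
A continuous map $F\colon T\to T$ has \emph{degree $1$} if $F(x+k)=F(x)+k$ for
all $x\in T$ and $k\in\IZ^d$. The \emph{rotation vector} of $x$ (its
\emph{rotation number} if $d=1$) is
\[
\rho_F(x):=\lim_{n\to\infty}\rho_n(x),\qquad\text{where}\quad
\rho_n(x):=\frac{r(F^n(x))-r(x)}{n},
\]
provided that the limit exists. For $Y\subset T$, we write $\Rot_Y(F)$ for the
set of rotation vectors of points of $Y$, and $\Rot(F):=\Rot_T(F)$.

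A point $x$ is \emph{periodic} {\modi} if $F^n(x)=x+w$ for some $n\ge1$ and
$w\in\IZ^d$; then $\rho_F(x)=w/n$. A rational vector is \emph{realised} if it is
the rotation vector of a periodic {\modi} point.
\end{definition}

From now on, $F$ is a map of degree $1$ on $T$. It is uniformly continuous, and
it induces a map $f\colon G\to G$. If $H=F^q-p$ with $q\ge1$ and $p\in\IZ^d$, then
$F$ and $H$ have the same periodic {\modi} points, and $\rho_H=q\rho_F-p$. In
particular, $p/q$ is realised for $F$ if and only if $0$ is realised for $H$.

For a lifted graph, let $\TR$ be the closure of $\bigcup_{n\ge0}F^n(\IR)$. We
shall use the following result of \cite{AR} (see also \cite[Section~2.2]{Rsun}),
in Section~\ref{sec:classification} only.

\begin{theorem}\label{theo:AR}
If $T$ is a lifted graph, then $\Rot_{\TR}(F)=\Rot_{\IR}(F)$, and this set is a
nonempty compact interval.
\end{theorem}

\subsection{Limit sets and invariant measures}

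The formula $\varphi(\pi(x)):=r(F(x))-r(x)$ defines a continuous function
$\varphi\colon G\to\IR^d$, and
$\rho_n(x)=\frac1n\sum_{i=0}^{n-1}\varphi(f^i(\pi(x)))$.

\begin{definition}
For $x\in T$, let $\Omega(x)\subset G$ be the $\omega$-limit set of $\pi(x)$
under $f$, and $\tOmega(x):=\pi^{-1}(\Omega(x))$. We denote by $\Lambda(x)$ the
set of the vectors $\int\varphi\,d\mu$, where $\mu$ ranges over the $f$-invariant
probability measures carried by $\Omega(x)$.
\end{definition}

The following facts are standard.
\begin{itemize}
\item The set $\Omega(x)$ is nonempty and compact, and $f(\Omega(x))=\Omega(x)$.
If it is finite, it is a periodic orbit, and then $\Lambda(x)$ is a single point.
\item The set $\Lambda(x)$ is nonempty, compact and convex. Each of its extreme
points is of the form $\int\varphi\,d\mu$ with $\mu$ ergodic and carried by
$\Omega(x)$.
\item The set $\Lambda(x)$ contains the accumulation points of
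$(\rho_n(y))_{n\ge1}$ when $y=x$, and also when the orbit of $y$ enters
$\tOmega(x)$.
\item If $\mu$ is ergodic, then $\rho_F=\int\varphi\,d\mu$ above $\mu$-almost
every point of $G$. In particular, $\Rot(F)\ne\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:follow}
Let $P\subset G$ be a nonempty finite set with $f(P)=P$. There is $\eps(P)>0$
with the following property. If $1\le n\le\infty$ and
$\dist(f^i(\pi(x)),P)\le\eps(P)$ for all $0\le i<n$, then there is
$z\in\pi^{-1}(P)$ such that $\dist(F^i(x),F^i(z))\le\eps(P)$ for all $0\le i<n$.
\end{lemma}

\begin{proof}
Let $2\eta>0$ be the least distance between distinct points of $\pi^{-1}(P)$.
Choose $\eps(P)<\eta$ such that $\dist(y,y')\le\eps(P)$ implies
$\dist(F(y),F(y'))<\eta$. Let $z_i\in\pi^{-1}(P)$ be within $\eps(P)$ of $F^i(x)$.
If $i+1<n$, then $\dist(F(z_i),z_{i+1})<2\eta$, so $F(z_i)=z_{i+1}$.
\end{proof}

\section{Covering}\label{sec:covering}

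An \emph{interval} of $T$ is a nondegenerate compact arc contained in an edge. If
$J$ is an interval, $J^\circ$ denotes $J$ minus its two ends. It is open in $T$.

\begin{definition}
Let $I,J$ be intervals and let $H\colon T\to T$ be continuous. We say that $I$
\emph{$H$-covers} $J$, and write $I\cover{H}J$, if $H(I')=J$ for some subinterval
$I'$ of $I$.
\end{definition}

This relation has the same properties as for maps of the real line
\cite[Section~1.2]{ALM}. If $I$ $H$-covers $J$, it $H$-covers every subinterval
of $J$. Coverings can be composed. If $I\cover{H}I$, then $H$ has a fixed point
in $I$. Finally, if $I_{j-1}\cover{H_j}I_j$ for all $j\ge1$, there is $x\in I_0$
such that $H_j\circ\cdots\circ H_1(x)\in I_j$ for all $j\ge1$.

\begin{lemma}\label{lem:exit}
Let $e$ be an edge, identified with $[0,1]$, and let $I$ be an interval. Suppose
that $H(I)\not\subset e$ and that $H(I)$ contains a point $t\in e^\circ$. Then
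$I\cover{H}[0,t]$ or $I\cover{H}[t,1]$.
\end{lemma}

\begin{proof}
Take $y,y'\in I$ with $H(y)=t$ and $H(y')\notin e$. Going from $y$ to $y'$, let
$y''$ be the first point such that $H(y'')\notin e^\circ$. Then $H([y,y''])$ is a
subinterval of $e$ containing $t$ and one end of $e$.
\end{proof}

\begin{definition}
Let $I,J$ be intervals and $v\in\IR^d$.
\begin{itemize}
\item We write $I\reach J$ if $I\cover{F^n}J+w$ for some $n\ge1$ and $w\in\IZ^d$.
\item We write $I\slope{v}J$ if there are coverings $I\cover{F^{n_j}}J+w_j$ with
$n_j\to\infty$ and $w_j/n_j\to v$.
\item We denote by $R(J)$ the closure of
$Q(J):=\{w/n\mid n\ge1,\ w\in\IZ^d,\ J\cover{F^n}J+w\}$.
\end{itemize}
\end{definition}

These notions are unchanged if $I$ or $J$ is translated. The relations $\reach$
and $\slope v$ are transitive, and composing $\slope v$ with $\reach$ on either
side gives $\slope v$ again. If $J\slope vJ$, then $v\in R(J)$.

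\begin{proposition}\label{prop:RJ}
For every interval $J$, the set $R(J)$ is a compact convex subset of $\Rot(F)$,
possibly empty. Every rational point of its relative interior is realised.
\end{proposition}

\begin{proof}
If $J\cover{F^n}J+w$, then $F^n-w$ has a fixed point. Thus the elements of $Q(J)$
are realised, and they are bounded by $\max|\varphi|$. The pairs $(n,w)$ such
that $J\cover{F^n}J+w$ form an additive semigroup, so $Q(J)$ is stable under
convex combinations with rational coefficients. Hence $R(J)$ is compact and
convex.

A point in the relative interior of $R(J)$ is a convex combination of finitely
many points of $Q(J)$. If this point is rational, the coefficients can be chosen
rational, and the point belongs to $Q(J)$.

Let $v\in R(J)$, and choose coverings $J\cover{F^{n_j}}J+w_j$ with $w_j/n_j\to v$.
Set $m_j:=n_1+\cdots+n_j$ and $W_j:=w_1+\cdots+w_j$. After repeating each term of
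the sequence sufficiently many times, we may assume that $n_{j+1}/m_j\to0$. There
is $x\in J$ such that $F^{m_j}(x)\in J+W_j$ for all $j$. If $m_j\le n<m_{j+1}$,
then
\[
|r(F^n(x))-r(x)-W_j|\le\diam r(J)+n_{j+1}\max|\varphi|.
\]
Since $W_j/m_j\to v$, we get $\rho_F(x)=v$.
\end{proof}

\section{Tame and wild intervals}\label{sec:tame}

\begin{definition}
An interval $J$ is \emph{tame} if $\sup_{n\ge0}\diam F^n(J)<\infty$, and
\emph{wild} otherwise. A point $x$ \emph{visits} $J$ if $F^n(x)\in J+\IZ^d$ for
infinitely many $n$. A \emph{triple} consists of three disjoint intervals
$J_1<J_2<J_3$ lying, in this order, in $e^\circ$ for some edge $e$.
\end{definition}

Note that $x$ visits $J$ whenever $J^\circ$ meets $\tOmega(x)$.

\begin{lemma}\label{lem:wild}
Let $I$ be a wild interval. There is $n_0\ge1$ such that the following holds for
all $n\ge n_0$.
\begin{enumerate}
\item $F^n(I)$ is not contained in any edge.
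\item If $J_1<J_2<J_3$ is a triple and $F^n(I)$ meets $J_2+w$, then
$I\cover{F^n}J_1+w$ or $I\cover{F^n}J_3+w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:large}, there is $n_0\ge1$ such that $F^{n_0}(I)$ contains two
points $y$ and $y+k$ with $k\ne0$. For $n\ge n_0$, the set $F^n(I)$ contains
$F^{n-n_0}(y)$ and $F^{n-n_0}(y)+k$. These points cannot lie in the same edge,
which proves (i). Statement (ii) follows from (i) and Lemma~\ref{lem:exit}.
\end{proof}

The next proposition disposes of tame intervals. The periodic point it provides
may be far from the interval.

\begin{proposition}\label{prop:tame}
Let $J$ be a tame interval visited by some point.
\begin{enumerate}
\item There is a vector $v(J)$ such that $\rho_F(y)=v(J)$ for all $y\in J$. If $x$
visits $J$, then $\Lambda(x)=\{v(J)\}$ and $\rho_F(x)=v(J)$.
\item If $v(J)$ is rational, it is realised.
\end{enumerate}
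\end{proposition}

\begin{proof}
Let $D:=\sup_n\diam r(F^n(J))<\infty$, and let $x$ visit $J$. Replacing $x$ by a
translate of an iterate, we assume that $x\in J$.

(i) Suppose that $F^a(x)\in J+w$ with $a\ge1$. For every $n\ge0$, both
$F^{n+a}(x)$ and $F^n(x)+w$ belong to $F^n(J)+w$. Therefore
\[
\Big|\sum_{i=0}^{a-1}\varphi\circ f^i-w\Big|\le D
\]
on the orbit of $\pi(x)$, and hence on $\Omega(x)$. By integration,
$|av-w|\le D$ for all $v\in\Lambda(x)$, so $\diam\Lambda(x)\le2D/a$. As $a$ can be
arbitrarily large, $\Lambda(x)$ is a single point, equal to $\rho_F(x)$. Since $J$
is tame, all its points have this rotation vector. In particular, the vector
depends only on $J$.

(ii) Write $v(J)=p/q$ and set $H:=F^q-p$. Then $\rho_H=0$ on $J$ and
$\diam r(H^n(J))\le D$ for all $n$. Infinitely many of the times at which $x$
visits $J$ are congruent modulo $q$. Thus, changing $x\in J$ if necessary, we may
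assume that $x$ visits $J$ under $H$. We claim that, for all $s,t\ge0$,
\begin{equation}\label{eq:k}
H^s(J)\cap(H^t(J)+k)\ne\emptyset\quad\Longrightarrow\quad|k|\le2D.
\end{equation}
By symmetry, suppose that $m:=s-t\ge0$. For all $n\ge0$, the set $H^{s+n}(J)$
meets $H^{t+n}(J)+k$, so
\[
|r(H^{t+n+m}(x))-r(H^{t+n}(x))-k|\le2D.
\]
This is the claim if $m=0$. If $m>0$, we add these inequalities for
$n=0,m,\ldots,(j-1)m$, divide by $j$, and let $j\to\infty$. Since $\rho_H(x)=0$,
we obtain \eqref{eq:k}.

By \eqref{eq:k}, the orbit of $x$ under $H$ meets only finitely many translates
of $J$. It therefore meets one of them twice, and $H^a(J)\cap J\neq\emptyset$ for
some $a\ge1$. Define
\[
B:=\{y\in T\mid H^m(y)\in H^n(J)\text{ for some }m,n\ge0\}.
\]
Then $H^{-1}(B)=B$. Let $C$ be the connected component of $B$ containing $J$. The
set $H^a(C)$ is a connected subset of $B$ that meets $J$, so $H^a(C)\subset C$.

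Suppose that $y$ and $y+k$ are in $B$, say $H^m(y)\in H^n(J)$ and
$H^{m'}(y)+k\in H^{n'}(J)$. Then
\[
H^{m+m'}(y)+k\in H^{n'+m}(J)\cap(H^{n+m'}(J)+k),
\]
and $|k|\le2D$ by \eqref{eq:k}. According to Lemma~\ref{lem:large}, $C$ is
bounded. Hence $\partial C$ is finite, and it is nonempty because $T$ is connected
and unbounded. By Lemma~\ref{lem:boundary}, $H^a(\partial C)\subset\partial C$.
Thus $H$ has a periodic point, and $p/q$ is realised.
\end{proof}

\section{The rotation vectors of an $\omega$-limit set}\label{sec:omega}

We now show that a single interval accounts for all the invariant measures of an
$\omega$-limit set.

\begin{proposition}\label{prop:omega}
Let $x\in T$. Either $\Lambda(x)$ is a single point, or there is an interval $J$
such that $\Lambda(x)\subset R(J)$. In both cases, $\Lambda(x)\subset\Rot(F)$.
\end{proposition}

\begin{proof}
If $\Lambda(x)$ is a single point, this point is $\rho_F(x)$. We assume that it is
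not, and we write $\Omega:=\Omega(x)$ and $\tOmega:=\tOmega(x)$. Then $\Omega$ is
infinite. Let $\CW$ be the set of intervals $I$ such that $I^\circ$ meets
$\tOmega$. They are visited by $x$, and hence they are wild by
Proposition~\ref{prop:tame}(i).

\medskip\noindent
\textbf{Step 1.} \emph{For every $I\in\CW$, there is a finite set $E(I)\subset G$
such that each point of $\tOmega\setminus\pi^{-1}(E(I))$ belongs to $K^\circ$ for
some interval $K$ with $I\reach K$.}

Let $e$ be an edge of $T$, identified with $[0,1]$, and set
\[
s:=\sup\big(\{0\}\cup\{t\in e^\circ\mid I\reach[0,t]\}\big),\qquad
s':=\inf\big(\{1\}\cup\{t\in e^\circ\mid I\reach[t,1]\}\big).
\]
The interval $I$ is wild and contains a translate of an iterate of $x$. By
Lemmas~\ref{lem:wild}(i) and~\ref{lem:exit}, for all large $n$, every translate of
$F^n(x)$ that lies in $e^\circ$ belongs to $[0,s]\cup[s',1]$. Therefore
$\tOmega\cap e^\circ\subset[0,s]\cup[s',1]$. Each point of $(0,s)\cup(s',1)$ has
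the required property. It is thus enough to put in $E(I)$ the projections of
$0,s,s',1$, for one lift $e$ of each edge of $G$.

\medskip\noindent
\textbf{Step 2.} \emph{There is $J\in\CW$ such that $I\reach J$ for all
$I\in\CW$.}

Since $\Omega$ is infinite, there is a triple $J_1<J_2<J_3$ of elements of $\CW$.
By Lemma~\ref{lem:wild}(ii), every $I\in\CW$ satisfies $I\reach J_1$ or
$I\reach J_3$. Suppose that there are $I_1,I_3\in\CW$ with $I_1\not\reach J_1$ and
$I_3\not\reach J_3$. Choose a point of $\tOmega$ that is not above
$E(I_1)\cup E(I_3)$. By Step~1, a small enough interval $I\in\CW$ around this
point satisfies both $I_1\reach I$ and $I_3\reach I$. Then neither $I\reach J_1$
nor $I\reach J_3$ can hold, a contradiction. So $J=J_1$ or $J=J_3$ is suitable.

\medskip
We fix this interval $J$. Let $\mu$ be an ergodic measure carried by $\Omega$, and
$v:=\int\varphi\,d\mu$. We are going to show that $v\in R(J)$. This is enough,
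because $R(J)$ is a convex subset of $\Rot(F)$ and $\Lambda(x)$ is the convex hull
of its extreme points.

Let $E$ be a finite subset of $G$ containing $E(J)$, the vertices and, for each
edge $e$ of $G$, the least and the greatest point of $\Omega\cap e^\circ$ when they
exist.

\medskip\noindent
\textbf{Step 3.} \emph{There are $u,u'\in\Omega\setminus E$, points $y_j\in G$ and
integers $n_j\to\infty$ such that}
\begin{equation}\label{eq:segments}
y_j\to u,\qquad f^{n_j}(y_j)\to u',\qquad
\frac1{n_j}\sum_{i=0}^{n_j-1}\varphi(f^i(y_j))\to v.
\end{equation}

If $\mu$ has no atom, then $\mu$-almost every point lies in $\Omega\setminus E$, is
recurrent, and has Birkhoff averages converging to $v$. We take $u$, $u'$ and all
the $y_j$ equal to such a point.

Otherwise, $\mu$ is carried by a periodic orbit $P\subset\Omega$. We enlarge $E$ so
that $P\subset E$. Let $V$ be a closed neighbourhood of $P$, contained in the
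$\eps(P)$-neighbourhood of $P$, and so small that
\[
(V\cup f(V))\cap E=P\qquad\text{and}\qquad\Omega\not\subset V.
\]
Write $x_n:=f^n(\pi(x))$. This orbit is infinitely often outside $V$, and it
accumulates on $P$. Hence there are integers $a_j<b_j$, with $a_j\to\infty$ and
$b_j-a_j\to\infty$, such that $x_{a_j}\notin V$, $x_{b_j}\notin V$ and $x_n\in V$
for $a_j<n<b_j$. After a diagonal extraction, $x_{b_j}$ converges to a point
$u'\in\Omega$ and, for each $i\ge0$, $x_{a_j-i}$ converges to a point
$u_i\in\Omega$.

Neither $u'$ nor $u_0$ is interior to $V$, so they are not in $P$. Since
$u'\in f(V)$, we get $u'\notin E$. Moreover, $f(u_{i+1})=u_i$ for all $i\ge0$, and
$f^n(u_0)\in V$ for all $n\ge1$. If all the points $u_i$ were in $E$, two of them
would coincide. Then $u_0$ would be periodic, and hence $u_0\in V\cap E=P$, which
is false. Thus $u:=u_i\notin E$ for some $i$. We set $y_j:=x_{a_j-i}$ and
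$n_j:=b_j-a_j+i$. By Lemma~\ref{lem:follow}, the sum in \eqref{eq:segments} is
$n_jv+O(1)$. This completes Step~3.

\medskip\noindent
\textbf{Step 4.} \emph{The vector $v$ belongs to $R(J)$.}

Since $u\notin E(J)$, there is $I\in\CW$ such that $J\reach I$ and $I^\circ$
contains a lift of $u$. Since $u'\notin E$, there is a triple $K_1<K_2<K_3$ of
elements of $\CW$ such that $K_2^\circ$ contains a lift of $u'$. By
\eqref{eq:segments}, for large $j$ the set $F^{n_j}(I)$ meets $K_2+w_j$, where
$w_j/n_j\to v$. Lemma~\ref{lem:wild}(ii) then gives $I\slope vK_i$ for $i=1$ or
$i=3$. By Step~2,
\[
J\reach I\slope vK_i\reach J.
\]
Hence $J\slope vJ$, and $v\in R(J)$.
\end{proof}

\section{The rotation set of a map of degree 1}\label{sec:main}

\subsection{Structure of the rotation set}

\begin{theorem}\label{theo:convex}
Let $F$ be a map of degree $1$ on a $\IZ^d$-graph $T$. Then $\Rot(F)$ is the union
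of finitely many nonempty compact convex sets, and every rational point in the
relative interior of one of these sets is realised. Moreover, for every $x\in T$,
all the accumulation points of $(\rho_n(x))_{n\ge1}$ belong to $\Rot(F)$.
\end{theorem}

\begin{proof}
The last statement follows from Proposition~\ref{prop:omega}. Let us call
\emph{piece} a nonempty compact convex subset of $\Rot(F)$ such that every rational
point of its relative interior is realised. By Propositions~\ref{prop:RJ}
and~\ref{prop:tame}, the following sets are pieces: $R(J)$ when it is nonempty;
$\{v(J)\}$ when $J$ is tame and visited by some point; and $\{\rho_F(z)\}$ when $z$
is periodic {\modi}.

Let $\CK$ be the set of nonempty compact sets $K\subset G$ such that $f(K)=K$. It
is compact for the Hausdorff distance, and it contains all the sets $\Omega(x)$. It
is therefore enough to prove the following local statement.

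\begin{quote}
\emph{Every $K\in\CK$ has a neighbourhood $\mathcal U$ such that the set of the
vectors $\rho_F(x)$, where $\Omega(x)\in\mathcal U$ and $\rho_F(x)$ exists, is
covered by finitely many pieces.}
\end{quote}

Suppose that $K$ is finite. Then its points are periodic. Let $\mathcal U$ consist
of the elements of $\CK$ contained in the open $\eps(K)$-neighbourhood of $K$. If
$\Omega(x)\in\mathcal U$, Lemma~\ref{lem:follow} applied to an iterate of $x$ shows
that $\rho_F(x)=\rho_F(z)$ for some $z\in\pi^{-1}(K)$. This gives finitely many
pieces.

Suppose that $K$ is infinite. Choose a triple $J_1<J_2<J_3$ such that each
$\pi(J_i^\circ)$ meets $K$. Let $\mathcal U$ consist of the elements of $\CK$ that
meet these three open sets. Let $x$ be such that $\Omega(x)\in\mathcal U$ and
$v:=\rho_F(x)$ exists. Then $x$ visits $J_1$, $J_2$ and $J_3$. If $J_i$ is tame for
$i=1$ or $i=3$, then $v=v(J_i)$.

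Assume now that $J_1$ and $J_3$ are wild, and let $i\in\{1,3\}$. The interval $J_i$
contains a translate of an iterate of $x$, and $x$ visits $J_2$. Hence
$F^{n_j}(J_i)$ meets $J_2+w_j$ for some $n_j\to\infty$ and $w_j$ with
$w_j/n_j\to v$. By Lemma~\ref{lem:wild}(ii), $J_i\slope vJ_1$ or
$J_i\slope vJ_3$. As this holds for both values of $i$, we have
\[
J_1\slope vJ_1\qquad\text{or}\qquad J_3\slope vJ_3\qquad\text{or}\qquad
J_1\slope vJ_3\slope vJ_1.
\]
Thus $v\in R(J_1)\cup R(J_3)$. So at most two pieces are needed for $\mathcal U$.
\end{proof}

\subsection{Rational rotation numbers}

To reach the endpoints of the intervals when $d=1$, we first look for a point that
is recurrent in $T$ itself, and not only in $G$.

\begin{lemma}\label{lem:recurrent}
Let $H\colon T\to T$ be a map of degree $1$. If $H$ has a recurrent point, then $0$
is realised for $H$.
\end{lemma}

\begin{proof}
Let $y$ be recurrent. We may assume that it is not periodic. Then infinitely many
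points of its orbit lie near $y$, and all of them are recurrent. So there is a
triple $J_1<J_2<J_3$ such that, for each $i$, $H^n(y)\in J_i$ for infinitely many
$n$.

Suppose that $J_1$ or $J_3$ is tame for $H$. By Proposition~\ref{prop:tame},
$\rho_H(y)$ exists and is realised if it is rational. It is equal to $0$ because
$y$ is recurrent.

Suppose that both are wild. By Lemma~\ref{lem:wild}(ii) with $w=0$, each of the
intervals $J_1,J_3$ covers $J_1$ or $J_3$ under some iterate of $H$. Hence one of
them covers itself under some iterate of $H$, and $H$ has a periodic point.
\end{proof}

The next lemma is essentially Atkinson's theorem \cite{Atk}. We include a short
proof, since our maps are not invertible and the measure need not be ergodic.

\begin{lemma}\label{lem:atkinson}
Suppose that $d=1$. Let $H\colon T\to T$ be a map of degree $1$, and let $\mu$ be a
probability measure on $G$ invariant under the induced map. If $\rho_H=0$ above
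$\mu$-almost every point, then $H$ has a recurrent point.
\end{lemma}

\begin{proof}
Define a measure on $T$ by
$\widetilde\mu(A):=\int\#(A\cap\pi^{-1}(z))\,d\mu(z)$. It is $H$-invariant, because
$H$ maps each fibre of $\pi$ bijectively onto a fibre. Moreover,
$\widetilde\mu(\{|r|\le t\})\le2t+1$ for all $t\ge0$.

Let $A$ be a Borel set on which $|r|\le c$, and suppose that
$H^n(A)\cap A=\emptyset$ for all $n\ge1$. The sets $H^{-n}(A)$, $n\ge0$, are
pairwise disjoint, and each has at most $2c+1$ points in any fibre. Fix $\eps>0$ and
set
\[
Y_n:=\{\pi(y)\mid|r(H^n(y))-r(y)|>\eps n\},
\]
so that $\mu(Y_n)\to0$. If $n<m$, the points of $H^{-n}(A)$ that are not above $Y_n$
satisfy $|r|\le c+\eps m$. Hence
\[
m\,\widetilde\mu(A)\le2(c+\eps m)+1+(2c+1)\sum_{n<m}\mu(Y_n).
\]
Letting $m\to\infty$ and then $\eps\to0$, we get $\widetilde\mu(A)=0$.

We apply this to $A=\{y\in U\mid\forall n\ge1,\ H^n(y)\notin U\}$, where $U$ runs
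over a countable basis of bounded open sets. It follows that
$\widetilde\mu$-almost every point is recurrent.
\end{proof}

We can now prove the main result. It applies in particular to all lifted graphs,
and it shows that the exceptional set of \cite{Rsun} is empty.

\begin{theorem}\label{theo:main}
Let $F$ be a continuous map of degree $1$ on a $\IZ$-graph $T$.
\begin{enumerate}
\item The set $\Rot(F)$ is nonempty and compact, and it has finitely many connected
components.
\item For every $x\in T$, the numbers $\liminf\rho_n(x)$ and $\limsup\rho_n(x)$
belong to the same connected component of $\Rot(F)$.
\item For every rational number $p/q\in\Rot(F)$, there is a periodic {\modi} point
$y\in T$ such that $\rho_F(y)=p/q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) follows from Theorem~\ref{theo:convex}, and (ii) from
Proposition~\ref{prop:omega}.

To prove (iii), let $x$ be such that $\rho_F(x)=p/q$. Then $p/q$ belongs to the
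compact interval $\Lambda(x)$. If it is interior to $\Lambda(x)$, it is interior to
some $R(J)$ by Proposition~\ref{prop:omega}, and hence it is realised by
Proposition~\ref{prop:RJ}. Otherwise it is an extreme point of $\Lambda(x)$, so
$p/q=\int\varphi\,d\mu$ for some ergodic measure $\mu$. The map $H:=F^q-p$ and the
measure $\mu$ satisfy the assumptions of Lemma~\ref{lem:atkinson}. Thus $H$ has a
recurrent point. By Lemma~\ref{lem:recurrent}, $0$ is realised for $H$, that is,
$p/q$ is realised for $F$.
\end{proof}

Statement (iii) does not extend to higher rank.

\begin{example}\label{ex:Z2}
Let $T_0$ be the square grid with vertex set $\IZ^2$. Let $T$ be the $\IZ^2$-graph
obtained by attaching to $T_0$ two segments $X^1,X^2$ at the origin, together with
their translates. Set $F(x):=x+(0,1)$ on $T_0$. In $X^i\setminus T_0$, choose two
disjoint intervals. Map them onto $X^i+((-1)^i,0)$ and $X^{3-i}+(0,1)$
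respectively, with their ends sent into $T_0$. Map the rest of $X^i$ continuously
into $T_0$, and extend $F$ by translation.

We have $X^1\cover{F}X^1+(-1,0)$ and $X^1\cover{F^{n+2}}X^1+(n,2)$ for all $n\ge0$.
So $R(X^1)$ contains $(-1,0)$ and $(1,0)$, and $(0,0)\in\Rot(F)$. However, if the
rotation vector of a periodic {\modi} point has second coordinate $0$, its orbit
stays in $X^1+\IZ^2$ or stays in $X^2+\IZ^2$, outside $T_0$. This vector is then
$(\pm1,0)$. Thus $(0,0)$ is not realised.
\end{example}

\section{The possible rotation sets on a lifted graph}\label{sec:classification}

In this section, $T$ is a lifted graph. Let $b$ be the number of endpoints of $G$
and $\beta\ge1$ its first Betti number. We set
\[
N(T):=b+2(\beta-1).
\]
If $G$ has a unique loop, then $N(T)=b$.

\subsection{Fractions with small denominators}

\begin{lemma}\label{lem:count}
A connected set $Y$ with $S\subset Y\subset G$ has at most $N(T)$ boundary points.
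\end{lemma}

\begin{proof}
We subdivide $G$ so that the finite set $\partial Y$ consists of vertices. Each open
edge is then contained in $Y$ or disjoint from $Y$, and in the first case at least
one of its ends is in $Y$. Let $G'$ be the union of the vertices and closed edges
contained in $Y$. It contains $S$, and it is connected because it is a retract of
$Y$.

Let $c\in\partial Y$. If $c\in Y$, choose an open edge at $c$ disjoint from $Y$, and
orient it away from $c$. If $c\notin Y$, choose an open edge at $c$ contained in
$Y$, and orient it towards $c$. This defines an injection from $\partial Y$ into the
set of oriented edges that start in $G'$ and are not contained in $G'$.

The number of these oriented edges is the valence of the vertex $o$ obtained by
collapsing $G'$ to a point. The graph $G/G'$ has first Betti number
$\beta'\le\beta-1$, and at most $b$ of its vertices other than $o$ have valence $1$.
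Euler's formula $\sum_z(\val(z)-2)=2(\beta'-1)$, where $z$ runs over the vertices of
$G/G'$, gives $\val(o)\le b+2\beta'\le N(T)$.
\end{proof}

\begin{proposition}\label{prop:denominator}
Let $K$ be a connected component of $\Rot(F)$ that does not contain
$\Rot_{\IR}(F)$. Then $K$ contains a fraction $p/q$ with $1\le q\le N(T)$.
\end{proposition}

\begin{proof}
Let $x$ be such that $\rho_F(x)\in K$, and write $\tOmega:=\tOmega(x)$. By
Proposition~\ref{prop:omega}, $\Lambda(x)\subset K$. The compact invariant set
$\Omega(x)\cap\pi(\TR)$ is empty. Otherwise it would carry an ergodic measure, and
$\Lambda(x)$ would meet the interval $\Rot_{\TR}(F)=\Rot_{\IR}(F)$
(Theorem~\ref{theo:AR}). Consequently, the set
\[
Z:=\{z\in T\mid F^n(z)\in\tOmega\text{ for some }n\ge0\}
\]
is disjoint from $\IR$. It satisfies $Z+1=Z$ and $F^{-1}(Z)=Z$.

Let $C$ be the connected component of $T\setminus Z$ containing $\IR$. Then
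$C+1=C$. The set $F(\IR)$ is connected and unbounded, so it meets $\IR$, and
therefore $F(C)\subset C$. By Lemma~\ref{lem:boundary},
$F(\partial C)\subset\partial C$. By Lemma~\ref{lem:count} applied to $\pi(C)$, the
set $\partial C$ has at most $N(T)$ points up to translation. Hence the rotation
number of each $c\in\partial C$ is a fraction of denominator at most $N(T)$. It
remains to find $c\in\partial C$ such that $\rho_F(c)\in K$.

If there is $c\in\partial C\cap Z$, then $\rho_F(c)\in\Lambda(x)\subset K$. So we
assume that $\partial C\cap Z=\emptyset$. Then $C$ is closed, and
$\dist(C,\tOmega)>0$. Also, $\partial C\ne\emptyset$ because $C\neq T$.

Choose $\delta_0>0$ so small that, for each $c\in\partial C$, the closed ball
$B(c,\delta_0)$ contains no vertex other than possibly $c$ and is a star of centre
$c$, each arm of which either lies in $C$ or meets $C$ only at $c$. Then choose
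$0<\delta<\min(\delta_0,\dist(C,\tOmega))$ such that
$F(B(c,\delta))\subset B(F(c),\delta_0)$ for all $c\in\partial C$. We call
\emph{outer arm} an arm of a ball $B(c,\delta)$, $c\in\partial C$, that meets $C$
only at its centre $c$. Every point of $\partial C$ is the centre of an outer arm.
An outer arm contains points of $Z$ arbitrarily close to its centre, by maximality
of $C$.

There are finitely many outer arms up to translation, and $\reach$ is transitive.
Hence there is an outer arm $J$ such that $J'\reach J$ for every outer arm $J'$ with
$J\reach J'$. In particular,
\begin{equation}\label{eq:terminal}
\text{if $J\slope vJ'$ for some outer arm $J'$, then $v\in R(J)$.}
\end{equation}
Let $c$ be the centre of $J$. We show that $R(J)$ meets $\Lambda(x)$ and contains
$\rho_F(c)$. Since $R(J)$ is an interval contained in $\Rot(F)$, this will give
$\rho_F(c)\in K$.

\medskip\noindent
$\bullet$ Fix $z\in J\cap Z$, and let $n$ be large enough that $F^n(z)\in\tOmega$.
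We have $F^n(c)\in C$. Going from $z$ to $c$ in $J$, let $z'$ be the first point
such that $c':=F^n(z')\in C$. Then $c'\in\partial C$. The connected set
$F^n([z,z'))$ is disjoint from $C$, hence from $\IR$, so $r(c')=r(F^n(z))$. Since
$\dist(F^n(z),c')>\delta$, the path $F^n|_{[z,z']}$ ends by crossing a whole outer
arm of centre $c'$. Thus $J$ $F^n$-covers an outer arm on which $r=r(F^n(z))$.
Passing to a subsequence of integers $n$, we get $J\slope vJ'$ for some outer arm
$J'$ and some accumulation point $v$ of $(\rho_n(z))_{n\ge1}$. Then
$v\in\Lambda(x)$, and $v\in R(J)$ by \eqref{eq:terminal}.

\medskip\noindent
$\bullet$ For $z\in J\cap Z$, let $n=n(z)$ be the least integer such that
$\dist(F^n(z),F^n(c))>\delta$. It exists because the orbit of $z$ enters $\tOmega$,
and $n(z)\to\infty$ as $z\to c$. For $0\le i\le n$, the point $F^i(z)$ belongs to
$B(F^i(c),\delta_0)\setminus C$. Let $L_i$ be the interval joining $F^i(c)$ to
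$F^i(z)$ in this star. If $i<n$, then $F$ maps $L_i$ into the star
$B(F^{i+1}(c),\delta_0)$, and it maps the ends of $L_i$ to the ends of $L_{i+1}$.
Hence $L_i\cover{F}L_{i+1}$. Since $L_0\subset J$ and $L_n$ contains an outer arm of
centre $F^n(c)$, the interval $J$ $F^n$-covers this arm. Letting $z\to c$ and
passing to a subsequence, we get $J\slope{\rho_F(c)}J'$ for some outer arm $J'$. By
\eqref{eq:terminal}, $\rho_F(c)\in R(J)$.
\end{proof}

\subsection{Construction of maps with a prescribed rotation set}

Our building block consists of two tents, one of which is truncated. We set
$U_0:=[\frac16,\frac12]$ and $U_1:=[\frac23,1]$. Given
$h\colon U_0\cup U_1\to[0,1]$, a sequence $\xi=(\xi_n)_{n\ge0}$ of zeros and ones is
\emph{admissible} if there is $t$ such that $h^n(t)\in U_{\xi_n}$ for all $n\ge0$.
Its \emph{frequency} is $\lim\frac1n(\xi_0+\cdots+\xi_{n-1})$, when this limit
exists.

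\begin{lemma}\label{lem:tents}
For every $\gamma\in(0,1)$, there is a continuous map
$h\colon U_0\cup U_1\to[0,1]$, vanishing at the ends of $U_0$ and $U_1$, such that
the set of frequencies of admissible sequences is $[0,\gamma]$.
\end{lemma}

\begin{proof}
We order the sequences lexicographically and denote the shift by $\sigma$. Let
$\kappa_n:=\lceil(n+1)\gamma\rceil-\lceil n\gamma\rceil$, so that $\kappa_0=1$ and
$\kappa_0+\cdots+\kappa_{l-1}=\lceil l\gamma\rceil$. The function
\[
t(\xi):=\sum_{n\ge0}(1+3\xi_n)6^{-n-1}
\]
is strictly increasing and satisfies $t(\sigma\xi)=6t(\xi)-1-3\xi_0$. Its value lies
in $[\frac15,\frac3{10}]$ if $\xi_0=0$, and in $[\frac7{10},\frac45]$ if $\xi_0=1$.
We define
\[
h(t):=\min(6t-1,\,3-6t)\ \text{ on }U_0,\qquad
h(t):=\min(6t-4,\,6-6t,\,t(\sigma\kappa))\ \text{ on }U_1.
\]

We first show that $\xi$ is admissible if and only if $\sigma^n\xi\le\kappa$ for all
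$n\ge0$. If this condition holds, then $h(t(\sigma^n\xi))=t(\sigma^{n+1}\xi)$ for
all $n$, so $\xi$ is admissible. Conversely, suppose that
$t_n:=h^n(t_0)\in U_{\xi_n}$ for all $n$. Then $t_{n+1}\le6t_n-1-3\xi_n$ for all
$n$, which gives $t_n\ge t(\sigma^n\xi)$. If $\xi_n=1$, we get
$t(\sigma^{n+1}\xi)\le t_{n+1}\le t(\sigma\kappa)$, and so $\sigma^n\xi\le\kappa$.
If $\xi_n=0$, this last inequality is obvious.

It follows that an admissible sequence is a concatenation of words
$\kappa_0\ldots\kappa_{l-2}0$ with $l\ge1$ and $\kappa_{l-1}=1$, either infinitely
many, or finitely many followed by $\kappa$. The sum of the letters of such a word
is $\lceil l\gamma\rceil-1\le l\gamma$. Hence
$\xi_0+\cdots+\xi_{n-1}\le n\gamma+1$ for all $n$, and all frequencies lie in
$[0,\gamma]$.

Finally, let $\theta\in[0,\gamma]$ and
$\xi_n:=\lceil(n+1)\theta\rceil-\lceil n\theta\rceil$. The sum of any $l$
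consecutive letters of $\xi$ is at most
$\lceil l\theta\rceil\le\kappa_0+\cdots+\kappa_{l-1}$. So, at the first place where
$\sigma^n\xi$ differs from $\kappa$, its letter is the smaller one. Thus $\xi$ is
admissible, and its frequency is $\theta$.
\end{proof}

We also use the classical fact that every nonempty compact interval is the rotation
set of some continuous map of degree $1$ on $\IR$ (see \cite{Mis} and
\cite[Chapter~3]{ALM}).

\begin{proposition}\label{prop:realisation}
Let $A_0,A_1,\ldots,A_m$ be nonempty compact intervals. Suppose that, for each
$j\ge1$, $A_j$ contains a fraction $p_j/q_j$ with $1\le q_j\le N(T)$. Then there is
a map $F$ of degree $1$ on $T$ such that $\Rot(F)=A_0\cup\cdots\cup A_m$.
\end{proposition}

\begin{proof}
Let $F_0\colon\IR\to\IR$ be a map of degree $1$ with rotation set $A_0$. If $m=0$,
we take $F:=F_0\circ r$. Suppose that $m\ge1$. After cutting each $A_j$, $j\geq1$,
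in two at $p_j/q_j$ and renumbering, we may assume that
\[
A_j=\{p_j/q_j+M_j\theta\mid0\le\theta\le\gamma_j\}\qquad(1\le j\le m),
\]
with $M_j\in\IZ$ and $\gamma_j\in(0,1)$. Let $h_j$ be the map given by
Lemma~\ref{lem:tents} for $\gamma_j$.

Choose a spanning tree of $G$ containing all the edges of $S$ but one. Then
$\beta-1$ edges lie neither in this tree nor in $S$. From each of them, remove an
open arc whose closure avoids the vertices. From each of the $b$ edges ending at an
endpoint of $G$, remove a half-open terminal half. What remains is a connected graph
$G_0$ containing $S$, so $T_0:=\pi^{-1}(G_0)$ is connected. We cut each of the
$\beta-1$ open arcs into three parts and call the middle part a \emph{bridge}. The
closures of the other parts and of the terminal halves are $N(T)$ disjoint arcs,
each meeting $G_0$ at exactly one of its ends. We lift them to arcs
$X^1,\ldots,X^{N(T)}$ of $T$, parametrised by $[0,m]$ with $0$ in $T_0$.

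For $1\le j\le m$ and $t\in[0,1]$, let $(i,t)_j$ be the point of $X^i$ with
parameter $j-1+t$. Let $T_j$ be the union of $T_{j-1}$ and of all the translates of
the points $(i,t)_j$. Each $T_j$ is closed and arcwise connected. We define $F$ on
$T_0,T_1,\ldots,T_m$ in turn, in such a way that $F(T_j)\subset T_j$.

On $T_0$, set $F:=F_0\circ r$. Suppose that $F$ is defined on $T_{j-1}$, and in
particular at the points $(i,0)_j$. If $i>q_j$, we set $F((i,t)_j):=F((i,0)_j)$ for
all $t$. If $i\le q_j$ and $t\in U_s$ with $s\in\{0,1\}$, we set
\[
F((i,t)_j):=
\begin{cases}
(i+1,h_j(t))_j+sM_j&\text{if }i<q_j,\\
(1,h_j(t))_j+sM_j+p_j&\text{if }i=q_j.
\end{cases}
\]
The points $(i,t)_j$ with $t\in\{0,\frac16,\frac12,\frac23\}$ are sent into
$T_{j-1}$. So $F$ extends continuously to the parameters
$t\in[0,\frac16]\cup[\frac12,\frac23]$, with values in $T_{j-1}$. We then extend $F$
to $T_j$ by translation. Finally, we map a lift of each bridge to a path in $T_m$
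joining the images of its ends, and we extend by translation. The result is a
continuous map of degree $1$ on $T$.

The orbits that enter $T_0$ give exactly the rotation numbers in $A_0$. Any other
orbit eventually stays in $T_j\setminus T_{j-1}$ for some $j\ge1$. From then on, it
runs cyclically through translates of $X^1,\ldots,X^{q_j}$, and its coordinate $t$
follows an orbit of $h_j$. If $\xi$ is the corresponding admissible sequence, the
displacement after $n$ steps is
\[
np_j/q_j+M_j(\xi_0+\cdots+\xi_{n-1})+O(1).
\]
Conversely, every admissible sequence for $h_j$ comes from such an orbit. By
Lemma~\ref{lem:tents}, these orbits give exactly the rotation numbers in $A_j$.
\end{proof}

\subsection{The characterisation}

Theorems~\ref{theo:AR} and~\ref{theo:main}, together with
Propositions~\ref{prop:denominator} and~\ref{prop:realisation}, give the following
complete description.

\begin{theorem}\label{theo:classification}
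Let $T$ be a lifted graph such that $T/\IZ$ has $b$ endpoints and first Betti number
$\beta$. For a set $A\subset\IR$, the following conditions are equivalent.
\begin{enumerate}
\item There is a continuous map $F\colon T\to T$ of degree $1$ such that
$\Rot(F)=A$.
\item The set $A$ is a nonempty finite union of compact intervals (possibly reduced
to points), and every connected component of $A$, except at most one, contains a
fraction $p/q$ with $1\le q\le b+2(\beta-1)$.
\end{enumerate}
\end{theorem}

For the circle, the bound on $q$ is $0$, and we recover the rotation interval. For a
sun graph, the bound is the number of segments. On any lifted graph, the number of
connected components of $\Rot(F)$ is at most one more than the number of fractions
of denominator at most $N(T)$ in $[\min\varphi,\max\varphi]$.

\end{document}
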